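# Matrix Polynomials and Gindikin's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the determinant of a Hermitian block Hankel or block Toeplitz matrix with $r\times r$ blocks. We show that $D^{-(r-1/2)}$ is completely monotone for any number of blocks. For $r\ge2$ and at least three block rows, we prove that $0,1,\dots,r-1$ and $r-\frac12$ are the only exponents below $r$ with this property. This classifies the singular Wishart distributions on the cone of positive semidefinite matrix polynomials. We also give an application to $\alpha$-permanents.

## 1. Introduction

A function on an open convex cone is completely monotone if and only if it is the Laplace transform of a positive measure on the dual cone. Gindikin [1, 2] proved that $(\det H)^{-s}$ is completely monotone on positive definite Hermitian $n\times n$ matrices exactly when
$$
s\in\{0,1,\dots,n-1\}\cup(n-1,\infty), \tag{1}
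$$
and on real symmetric ones exactly when
$$
2s\in\{0,1,\dots,n-1\}\cup(n-1,\infty). \tag{2}
$$
The discrete points give the singular Wishart distributions.

The problem of finding such sets of exponents for other polynomials was taken up by Scott and Sokal [3]. In statistics it decides the existence of exponential families, among them the Hankel models of [4], and in probability the existence of permanental processes [8, 9]. Large exponents are studied in [4–6], and spanning-tree polynomials in [3, 7].

Here we find the discrete part of this set for block Hankel determinants. Fix $r,g\ge1$, put $N=rg$ and $n=N+r$, and for Hermitian $r\times r$ matrices $h_0,\dots,h_{2g}$ write
$$
H(h)=(h_{i+j})_{i,j=0}^{g},\qquad D(h)=\det H(h).
$$
Let $\mathcal W_{r,g}$ be the set of $s\ge0$ for which $D^{-s}$ is completely monotone on the cone $H(h)>0$. The representing measures live on matrix polynomials of degree at most $2g$ that are positive semidefinite on the real line. The Cayley transform turns this into the same problem for block Toeplitz matrices.

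By (1), $\mathcal W_{r,g}$ contains the nonnegative integers and $[r+N-1,\infty)$. For $r=1$ the matrices are real, so (2) adds the half-integers. For $r\ge2$ we know of no earlier result giving a non-integer point below $r+N-1$.

**Theorem.** (a) *For all $r,g\ge1$,*
$$
\mathcal W_{r,g}\supset\{0,1,2,\dots\}\cup\Big\{r-\tfrac12,\ r+\tfrac12,\ r+\tfrac32,\dots\Big\}\cup\Big[r+\tfrac{N-1}{2},\infty\Big). \tag{3}
$$
*The measure with $s=r-\frac12$ is carried by matrix polynomials whose determinant is the square of a real polynomial.*

(b) *For $r,g\ge2$,*
$$
\mathcal W_{r,g}\cap[0,r]=\Big\{0,1,\dots,r-1,\ r-\tfrac12,\ r\Big\}. \tag{4}
$$
*The measure belonging to $s\in\mathcal W_{r,g}$ is singular if $s<r$ and absolutely continuous otherwise.*

Thus, for $r,g\ge 2$, exactly one singular Wishart family does not come from complex Gaussian vectors. The theorem also decides every half-integer exponent. It does not decide the exponents $r<s<r+(N-1)/2$ with $2s\notin\mathbb Z$.

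Section 2 collects facts on Riesz distributions, and Section 3 describes the Gram matrices of a matrix polynomial. The exponent $r-\frac12$ is treated in Section 4, the gaps in (4) in Section 5, and the half-line in (3) in Section 6. Section 7 concerns $\alpha$-permanents, and Section 8 lists what remains open. A Fourier estimate is proved in the Appendix.

## 2. Riesz distributions

Throughout, $c$ and $C$ denote positive constants, and $f^\dagger(z)=f(\bar z)^*$.

For $\operatorname{Re}s>n-1$ the Riesz distribution on Hermitian $n\times n$ matrices is
$$
\rho^{(n)}_s(Q)=\frac{(\det Q)^{s-n}}{\Gamma_n(s)}\,\mathbf 1_{Q>0},\qquad \Gamma_n(s)=\pi^{n(n-1)/2}\prod_{j=0}^{n-1}\Gamma(s-j).
$$
It continues to an entire family of tempered distributions supported in $Q\ge0$, with Laplace transform $(\det H)^{-s}$ [2, Ch. VII]. It satisfies
$$
\rho^{(n)}_s(\gamma Q\gamma^*)=|\det\gamma|^{2(s-n)}\rho^{(n)}_s(Q). \tag{5}
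$$
Hence each vector field $Q\mapsto\xi Q+Q\xi^*$ multiplies $\rho^{(n)}_s$ by a constant. We call these the orbit fields.

Where the last $k\times k$ block $G$ of $Q$ is positive definite, we use coordinates $(G,B,S)$:
$$
Q=\begin{pmatrix}S+B^*G^{-1}B&B^*\\ B&G\end{pmatrix},\qquad
\rho^{(n)}_s(Q)=\frac{(\det G)^{s-n}}{\pi^{k(n-k)}\Gamma_k(s)}\,\rho^{(n-k)}_{s-k}(S). \tag{6}
$$
This formula is evident for large $\operatorname{Re}s$ and holds for all $s$ by continuation.

### 2.1 Matrix polynomials

Let $\psi(z)=(I,zI,\dots,z^gI)^T$ and
$$
(\Pi Q)(z)=\psi^\dagger(z)Q\psi(z).
$$
For $P=\sum p_kz^k$ put $\langle h,P\rangle=\sum\operatorname{tr}h_kp_k$. Then $\operatorname{tr}H(h)Q=\langle h,\Pi Q\rangle$, so $\Pi$ is proper on $Q\ge0$. The distribution
$$
R_s=\Pi_*\rho^{(n)}_s
$$
has Laplace transform $D^{-s}$. Therefore $s\in\mathcal W_{r,g}$ if and only if $R_s\ge0$.

Products and pointwise limits of completely monotone functions are completely monotone. So $\mathcal W_{r,g}$ is a closed additive semigroup containing $1$.

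### 2.2 Unequal degrees

Label the rows of $H$ by $(i,\alpha)$, with $0\le i\le g$ and $1\le\alpha\le r$. Keeping only the rows and columns with $i\le g_\alpha$ defines the same problem for a degree vector $(g_1,\dots,g_r)$, with $N=\sum g_\alpha$.

Let $E$ and $F$ be the $N\times n$ matrices that delete the coordinates $(g_\alpha,\alpha)$ and $(0,\alpha)$, respectively. Then
$$
H\text{ is Hankel}\iff EHF^*=FHE^*,\qquad Fv=\zeta Ev\iff v\in\psi(\zeta)\mathbb C^r. \tag{7}
$$
Taking orthogonal complements, we see that $\ker\Pi$ consists of the matrices $i(F^*XE-E^*XF)$ with $X$ Hermitian of size $N$. This parametrization is injective because $\dim\ker\Pi=N^2$.

We need two reductions.

*(i) An admissible exponent stays admissible when a degree is lowered.* Let the diagonal entry of $H$ with label $(g_\alpha,\alpha)$ be $t\to+\infty$. Then $D/t$ tends, with all derivatives, to the determinant with $g_\alpha$ replaced by $g_\alpha-1$.

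*(ii) If $k$ degrees vanish and $s>k-1$ is admissible, then $s-k$ is admissible for the remaining degrees.* Take for $G$ in (6) the block of these $k$ components. Both $G$ and $B$ are determined by $P$. By (6), on $G>0$ the distribution $R_s$ is a positive function times a translate of the smaller distribution $R_{s-k}$.

### 2.3 Growth of the Fourier transform

The Fourier transform of $e^{-\langle h,P\rangle}R_s$ is $D(h+i\eta)^{-s}$. For equal degrees, $H(h)>0$ and $T\ge1$, the Appendix shows that
$$
\int_{|\eta|\le T}|D(h+i\eta)|^{-2s}\,d\eta\le
\begin{cases}C,& s>r,\\ C\,T^{N+1/2},& s=r-\frac12.\end{cases} \tag{8}
$$
In particular, $R_s$ is a locally square integrable function for $s>r$.

## 3. Riccati representation

In Sections 3, 4 and 6 all degrees equal $g$. The description of Gram matrices by a Riccati inequality, and its relation to invariant subspaces, are classical [11, 12]. We derive the form that we need.

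Let $P$ have leading coefficient $G=p_{2g}>0$. Choose $Q_0\in\Pi^{-1}(P)$ depending smoothly on $P$, with coordinates $(G,B_0,S_0)$ in (6), where $k=r$. Let $e$ be the last block column of $F$, and let $A$ be the block companion matrix of
$$
U(z)=z^gI+G^{-1}B_0E\psi(z).
$$
Then
$$
(z-A)E\psi=eU,\qquad P=U^\dagger GU+(E\psi)^\dagger S_0E\psi. \tag{9}
$$

The columns of $e,Ae,A^2e,\dots$ span $\mathbb C^N$. It follows that *the family of block companion matrices is transversal to all conjugacy classes*. Indeed, a matrix $Z$ that is trace-orthogonal to both tangent spaces satisfies $[Z,A]=0$ and $Ze=0$, so $Z=0$.

Write a general point of the fibre as $Q=Q_0+i(F^*XE-E^*XF)$. The block triangular congruence that takes $Q_0$ to $\operatorname{diag}(S_0,G)$ takes $Q$ to
$$
\begin{pmatrix}S_0+i(A^*X-XA)&-iXe\\ ie^*X&G\end{pmatrix}.
$$
With $W=eG^{-1}e^*$, the Schur complement is therefore
$$
S(X)=S_0+i(A^*X-XA)-XWX=\begin{pmatrix}I\\X\end{pmatrix}^{\!*}J\,\Omega\begin{pmatrix}I\\X\end{pmatrix}, \tag{10}
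$$
where
$$
J=\begin{pmatrix}0&iI\\-iI&0\end{pmatrix},\qquad
\Omega=\begin{pmatrix}A&-iW\\-iS_0&A^*\end{pmatrix},\qquad \Omega^*J=J\Omega .
$$
Put $\varepsilon=s-r$. By (6), as distributions on $G>0$,
$$
R_s(P)=\frac{c\,(\det G)^{s-n}}{\Gamma_r(s)}\int\rho^{(N)}_\varepsilon\big(S(X)\big)\,dX. \tag{11}
$$

### 3.1 Zeros of the determinant

Taking a Schur complement gives
$$
\det(z-\Omega)=\det(z-A)\det(z-A^*)\det\big(I+(z-A^*)^{-1}S_0(z-A)^{-1}W\big). \tag{12}
$$
Substituting (9) yields the first of the relations
$$
\det(z-\Omega)=\frac{\det P(z)}{\det G},\qquad \dim\ker(\Omega-\zeta)\le\dim\ker P(\zeta). \tag{13}
$$
For the second, let $(y,y')$ be an eigenvector of $\Omega$ with eigenvalue $\zeta$. The first block row gives $y=E\psi(\zeta)b$ and $e^*y'=iGU(\zeta)b$ for some $b\in\mathbb C^r$. The second block row, multiplied by $(E\psi)^\dagger(\zeta)$, gives $P(\zeta)b=0$. If $b=0$, then $y=0$, $e^*y'=0$ and $A^*y'=\zeta y'$, which forces $y'=0$.

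### 3.2 Invariant subspaces

*An $N$-dimensional $\Omega$-invariant subspace on which the form $J$ vanishes is the graph of a Hermitian $X$ with $S(X)=0$.*

Suppose that the subspace contains $(0,y)$. The form $J\Omega$ vanishes on this vector, so $y^*Wy=0$. Hence $e^*y=0$, and the subspace also contains $(0,A^*y)$. Iterating gives $e^*A^{*k}y=0$ for all $k$, so $y=0$. The subspace is therefore a graph. The vanishing of $J$ means $X=X^*$, and (10) gives $S(X)=0$.

The corresponding $Q$ is positive semidefinite of rank $r$. Its companion matrix $A-iWX$ is the matrix of $\Omega$ on the subspace.

## 4. The exponent $r-\frac12$

In this section $s=r-\frac12$, so $\varepsilon=-\frac12$, and we write $R=R_s$. Let
$$
\Sigma=\{P:\ G>0,\ \det P=q^2\det G\text{ for a monic polynomial }q\}.
$$
The polynomial $q$ is necessarily real. We call $P\in\Sigma$ *regular* if $q$ has simple zeros and $\dim\ker P(\zeta)=1$ at each of them.

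### 4.1 Support

We first show that $R$ vanishes on $\{G>0\}\setminus\Sigma$. Consider the distribution in $P$
$$
m=\int\mathbf p(X)\,\rho^{(N)}_{-1/2}\big(S(X)\big)\,dX,\qquad \mathbf p(X)=\bigwedge\nolimits^{N}\begin{pmatrix}I\\X\end{pmatrix}\in\bigwedge\nolimits^N\mathbb C^{2N}.
$$
One component of $\mathbf p(X)$ equals $1$. By (11), it suffices to prove that $m$ vanishes off $\Sigma$.

For a real polynomial $f$ put
$$
\mathcal A=i\Big(f(\Omega)-\frac{\operatorname{tr}f(\Omega)}{2N}\Big),\qquad\gamma=e^{t\mathcal A}.
$$
The trace is real by (13). So $\gamma$ preserves the forms $J$ and $J\Omega$, and $\det\gamma=1$. For small $t$ define $X'$ and $\jmath$ by
$$
\gamma\begin{pmatrix}I\\X\end{pmatrix}=\begin{pmatrix}I\\X'\end{pmatrix}\jmath .
$$
Locally in $P$ this is possible on the whole support of the integrand, which is compact in $X$.

Invariance of the two forms shows that $X'$ is Hermitian and $S(X)=\jmath^*S(X')\jmath$. It also shows that the differential of $X\mapsto X'$ is congruence by $\jmath^{-1}$. By (5),
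$$
\rho^{(N)}_\varepsilon(S(X'))\,dX'=|\det\jmath|^{-2\varepsilon}\rho^{(N)}_\varepsilon(S(X))\,dX. \tag{14}
$$

Let $\tau_X=\left(\begin{smallmatrix}I&0\\X&I\end{smallmatrix}\right)$. The matrix $\tau_{X'}^{-1}\gamma\tau_X$ is block upper triangular and preserves $J$, so its diagonal blocks are $\jmath$ and $\jmath^{*-1}$. Its determinant is $1$. Hence $\det\jmath$ is real, and it is positive for small $t$.

We have $\mathbf p(X')=(\det\jmath)^{-1}(\bigwedge^N\gamma)\,\mathbf p(X)$. At $\varepsilon=-\frac12$ this scalar factor cancels the one in (14). The substitution $X\mapsto X'$ therefore gives $m=(\bigwedge^N\gamma)\,m$. Differentiating in $t$, we find that $m$ is annihilated by the derivation that $\mathcal A$ induces on $\bigwedge^N\mathbb C^{2N}$.

If $\zeta_1,\dots,\zeta_{2N}$ are the zeros of $\det P$, the eigenvalues of this derivation are
$$
\frac i2\Big(\sum_{a\in\mathcal I}f(\zeta_a)-\sum_{a\notin\mathcal I}f(\zeta_a)\Big),\qquad |\mathcal I|=N.
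$$
For $P\notin\Sigma$ the zeros cannot be split into two equal multisets. Each eigenvalue is then a nonzero linear functional of $f$, and we can choose $f$ so that none of them vanishes. The derivation is invertible near $P$, so $m=0$ there.

### 4.2 Regular points

Next we show that $R\ge0$ near a regular point $P_*$. Let $\zeta_1,\dots,\zeta_N$ now denote the zeros of $q$, and define $j'$ by $\zeta_{j'}=\bar\zeta_j$. Let $\kappa$ be the number of real zeros.

By (13), $\Omega$ has one Jordan block of size two at each $\zeta_j$. Its eigenvectors $v_j$ are mutually $J$-orthogonal. This is automatic except for the pairs $v_j,v_{j'}$, and for these it holds because $v_j$ lies in the range of $\Omega-\zeta_j$. By Section 3.2 there is a $Q_*\ge0$ of rank $r$ over $P_*$ whose companion matrix has the eigenvalues $\zeta_j$.

For $P$ near $P_*$, let $\zeta_j^\pm$ be the two zeros of $\det P$ near $\zeta_j$. Put
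$$
\nu_j=-\tfrac14(\zeta_j^+-\zeta_j^-)^2,\qquad \Phi=\sum_j\nu_j .
$$
The function $\Phi$ is real, analytic, and zero on $\Sigma$. For a test function $\varphi\ge0$ supported close to $P_*$, consider
$$
\mathcal J(t)=\langle R,\varphi\, e^{-it\Phi}\rangle .
$$
The distribution $\varphi R$ has finite order and is supported in $\Sigma$, so a power of $\Phi$ annihilates it [13, Theorem 2.3.3]. Thus *$\mathcal J$ is a polynomial in $t$*. We compute its limit as $t\to\infty$ on the space of matrices $Q$.

**The phase near $Q_*$.** Use the coordinates $(G,B,S)$, and apply (12) with $Q$ itself as the base point. Let $a_j$ be the eigenvalue of $A=A(G,B)$ near $\zeta_j$, with spectral projector $y_j\ell_j$. On $S=0$ the zeros near $\zeta_j$ are $a_j$ and $\bar a_{j'}$. Therefore
$$
\Phi\big|_{S=0}=\sum_ju_j^2,\qquad u_j=\frac{a_j-\bar a_{j'}}{2i},\qquad u_{j'}=\bar u_j. \tag{15}
$$
By transversality of the companion family, the $u_j$ supply $N$ real functions that extend to a coordinate system on the space of pairs $(G,B)$. The quadratic form (15) is nondegenerate and has signature $\kappa$.

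On the manifold $\mathcal Z=\{S=0,\ u=0\}$, the variation of $\nu_j$ is the coefficient of $(z-a_j)^{-2}$ in the variation of $\log\det(z-\Omega)$. From (12), the gradient of $\Phi$ in $S$ is
$$
H'=\sum_jW_j\,y_jy_{j'}^*,\qquad W_j=\ell_jW\ell_{j'}^*. \tag{16}
$$
At $Q_*$ the resolvent of $\Omega$ has a double pole at $\zeta_j$. This pole can only come from the block $-i(z-A)^{-1}W(z-A^*)^{-1}$, so $W_j\ne0$. If $j=j'$, then $W_j>0$ because $W\ge0$. Hence $H'$ is invertible and also has signature $\kappa$.

**The rest of the fibre.** Let $H$ be the Hankel matrix representing $d\Phi(P_*)$. The derivatives of $\Phi\circ\Pi$ along the orbit fields at a point $Q$ of the fibre all vanish exactly when $HQ=0$. By (15) this happens at $Q_*$. The leading $N\times N$ block of $H$ is $H'$, so $\ker H$ equals the range of $Q_*$. Any $Q$ in the fibre with $HQ=0$ has range in that space and has the same block $G$, so $Q=Q_*$.

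Near every other point of the fibre we can integrate by parts along an orbit field, which gives a contribution $O(t^{-\infty})$. Once the support of $\varphi$ is small enough, we may therefore insert a cutoff $\chi\ge0$ that equals $1$ near $Q_*$ and is supported close to it.

**Stationary phase.** Substitute into (6) the Fourier representation
$$
\rho^{(N)}_{-1/2}(S)=c\,t^{N^2+N/2}\int e^{it\operatorname{tr}\Xi S}\det(0+i\Xi)^{1/2}\,d\Xi .
$$
For $\Xi$ away from $H'$, integration by parts in $S$ gives rapid decay. For $\Xi$ near $H'$ the amplitude is smooth.

Treat the point of $\mathcal Z$ as a parameter. The phase $\operatorname{tr}\Xi S-\Phi$ has the single critical point $S=0$, $u=0$, $\Xi=H'$ in the remaining $2N^2+N$ variables. After a linear shift of $\Xi$, its quadratic part is $\operatorname{tr}\Xi S-\sum u_j^2$.

Stationary phase [13, Section 7.7] contributes a positive multiple of $t^{-N^2-N/2}e^{-i\pi\kappa/4}$. On the other hand,
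$$
\det(0+iH')^{1/2}=|\det H'|^{1/2}e^{i\pi\kappa/4}.
$$
The powers of $t$ and the phases both cancel. We obtain
$$
\lim_{t\to\infty}\mathcal J(t)=\frac1{\Gamma_r(s)}\int_{\mathcal Z}\chi\cdot(\varphi\circ\Pi)\,(\det G)^{s-n}|\det H'|^{1/2}\,d\sigma\ \ge0,
$$
where $d\sigma$ is a smooth positive measure. A polynomial with a finite limit is constant. Hence $\langle R,\varphi\rangle=\mathcal J(0)\ge0$.

### 4.3 Singular points

Let $\Sigma'$ be the set of non-regular points of $\Sigma$. It is semialgebraic and closed in $\{G>0\}$. We claim that its codimension is at least $N+1$.

For fixed $G$, the polynomials $G^{-1}P$ form a real form of the space of monic complex matrix polynomials of degree $2g$. Pass to their companion matrices, which have size $2N$. By transversality it suffices to count dimensions among all complex $2N\times2N$ matrices.

Each characteristic polynomial belongs to finitely many conjugacy classes, all of dimension at most $4N^2-2N$. The dimension is smaller when some eigenspace has dimension at least two. The polynomials $q$ form a family of dimension $N$, and those with a multiple zero a family of dimension $N-1$. Either kind of degeneracy therefore gives dimension at most $4N^2-N-1$. This proves the claim.

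It follows that, within a compact set, the $\delta$-neighbourhood of $\Sigma'$ has volume $O(\delta^{N+1})$ [15].

We remove $\Sigma'$ by an $L^2$ argument of the kind used by Agmon and Hörmander [14]. Let $R^\delta$ be the convolution of $e^{-\langle h,P\rangle}R$ with a nonnegative mollifier of radius $\delta$. By (8) and Plancherel's theorem,
$$
\|R^\delta\|_2^2\le C\delta^{-N-1/2}.
$$
Let $\varphi\ge0$ have compact support in $\{G>0\}$. By Sections 4.1 and 4.2, for small $\delta$ we have $R^\delta\ge0$ on that support outside the $\delta$-neighbourhood of $\Sigma'$. The Cauchy–Schwarz inequality gives
$$
\int\varphi R^\delta\ge-C\,\delta^{(N+1)/2}\,\delta^{-N/2-1/4}\longrightarrow0 .
$$
Thus $R\ge0$ on $\{G>0\}$.

Finally, let $\chi(G)\ge0$ be smooth with compact support in $G>0$. Let $H_1$ be the leading $N\times N$ block of $H(h)$, and $H_2$ its Schur complement. Integrating over $S$ and $B$ in (6) gives
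$$
\langle R,\chi\, e^{-\langle h,P\rangle}\rangle=\frac{(\det H_1)^{-s}}{\Gamma_r(s)}\int\chi(G)(\det G)^{s-r}e^{-\operatorname{tr}H_2G}\,dG .
$$
Since $s>r-1$, this increases to $D(h)^{-s}$ as $\chi\uparrow1$. So $D^{-s}$ is the Laplace transform of a positive measure carried by $\Sigma$. This proves $r-\frac12\in\mathcal W_{r,g}$. Adding integers gives the other half-integers in (3).

## 5. Gaps

Let $r,g\ge2$. There are three ranges to exclude.

- Reduction (i) to the degrees $(0,\dots,0)$, together with (1), excludes all non-integers below $r-1$.
- Reduction to $(1,0,\dots,0)$, followed by (ii), leads to a real symmetric $2\times2$ determinant with exponent $s-r+1$. By (2), this excludes $r-1<s<r-\frac12$.
- For $r-\frac12<s<r$, reduce to $(2,1,0,\dots,0)$ and apply (ii). It remains to show that $R_{2+\varepsilon}$ is not positive for the degrees $(2,1)$ and $-\frac12<\varepsilon<0$.

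We restrict this last distribution to diagonal polynomials.

### 5.1 Smoothness

Suppose that the coefficients of $z^{g_\alpha+g_\beta}$ in the entries $P_{\alpha\beta}$ form a positive definite matrix, and that $\det P$ has simple zeros. *Then $R_s$ is smooth near $P$, and its values are entire in $s$.*

Let $Q\ge0$ lie over $P$, and suppose that $HQ=0$ for a Hankel matrix $H\ne0$. Write $H=KZK^*$, with $K$ of full column rank and $Z$ invertible. Then $QK=0$. By the assumption on the leading coefficients, $E$ is injective on $\ker Q$. So (7) gives $FK=EK\Lambda$ for a matrix $\Lambda$ with $\Lambda Z=Z\Lambda^*$.

The spectrum of $\Lambda$ therefore contains some $\zeta$ together with $\bar\zeta$. By (7) again, $Q$ annihilates nonzero vectors $\psi(\zeta)b$ and $\psi(\bar\zeta)\tilde b$. Hence
$$
P(\zeta)b=0,\qquad \tilde b^*P(\zeta)=0,\qquad \tilde b^*P'(\zeta)b=0 .
$$
This makes $\zeta$ a multiple zero of $\det P$, a contradiction.

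Consequently the orbit fields project onto the whole space of polynomials at every $Q\ge0$ over $P$. By a partition of unity, each constant vector field near $P$ lifts to a smooth combination of orbit fields. Every derivative of $R_s$ thus has the form $\Pi_*(a\rho^{(n)}_s)$, with $a$ smooth in $Q$ and polynomial in $s$. All these derivatives have a common order, locally uniformly in $s$, which proves the statement.

### 5.2 A diagonal slice

Take $P=\operatorname{diag}(p,1+z^2)$. Here $p$ is a quartic that is positive on $\mathbb R$ and has simple zeros different from $\pm i$. We call such $p$ generic.

In (6), let $G$ be the $2\times2$ block of the second component. On the fibre,
$$
G=\begin{pmatrix}1&i\tau\\-i\tau&1\end{pmatrix}.
$$
The rows of $B$ are the coefficients of $zb(z)$ and $-b(z)$, for a complex polynomial $b$ of degree at most one. On the real line,
$$
p=\Pi S+\frac{(1+z^2)|b|^2}{1-\tau^2}.
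$$

Let $T_\varepsilon$ be the convolution of the scalar distribution $\Pi_*\rho^{(3)}_\varepsilon$ with the image of Lebesgue measure under $b\mapsto(1+z^2)|b|^2$. For large $\operatorname{Re}\varepsilon$, integrate (6) over the fibre and rescale $b$ by $\sqrt{1-\tau^2}$. The integral over $\tau$ becomes
$$
\int_{-1}^1(1-\tau^2)^{\varepsilon-1}d\tau=\frac{\sqrt\pi\,\Gamma(\varepsilon)}{\Gamma(\varepsilon+\frac12)} .
$$
Therefore
$$
\varepsilon\,R_{2+\varepsilon}\big(\operatorname{diag}(p,1+z^2)\big)=\frac{c\;T_\varepsilon(p)}{\Gamma(\varepsilon+2)\,\Gamma(\varepsilon+\frac12)} . \tag{17}
$$
By Section 5.1 this holds for all $\varepsilon$ on the set of generic $p$. For $-\frac12<\varepsilon<0$, it now suffices to find a generic $p$ with $T_\varepsilon(p)>0$.

### 5.3 The sign

Put $\omega=(z-i)/(z+i)$ and write, for real $z$,
$$
p=(1+z^2)^2\big(p_0+2\operatorname{Re}(p_1\omega+p_2\omega^2)\big).
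$$
Use the pairing $h_0p_0+2\operatorname{Re}(\bar h_1p_1+\bar h_2p_2)$. In this subsection we omit constant factors that are positive for real $\varepsilon$.

The Laplace transform of $T_\varepsilon$ is $D_3^{-\varepsilon}D_2^{-1}$, where $D_2$ and $D_3$ are the Toeplitz determinants
$$
D_2=h_0\varrho,\qquad D_3=h_0(\varrho^2-|w|^2),\qquad \varrho=h_0-\frac{|h_1|^2}{h_0},\qquad w=h_2-\frac{h_1^2}{h_0}.
$$
For $\operatorname{Re}\varepsilon>0$,
$$
(\varrho^2-|w|^2)^{-\varepsilon}=\frac1{\pi\Gamma(\varepsilon)}\int_{\mathbb C}d^2p_2\,e^{-2\operatorname{Re}\bar wp_2}\int_0^\infty t^{\varepsilon-2}e^{-t\varrho^2-|p_2|^2/t}\,dt .
$$
Hence the Laplace transform of $T_\varepsilon$ in $(p_0,p_1)$ alone is
$$
\frac{|p_2|^{2\varepsilon-2}}{\Gamma(\varepsilon)}\;\frac{h_0^{-\varepsilon}}{D_2}\;e^{2\operatorname{Re}(\bar h_1^2p_2)/h_0}\,k(|p_2|\varrho),\qquad k(y)=2y^{1-\varepsilon}K_{1-\varepsilon}(2y), \tag{18}
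$$
with $K_\nu$ the Macdonald function. On $p_2\ne0$ this continues to all $\varepsilon$.

Fix $-\frac12<\varepsilon<0$. Then $k(0)=\Gamma(1-\varepsilon)$, and $|k(y)|\le C(1+|y|)e^{-2\operatorname{Re}y}$ for $\operatorname{Re}y>0$.

Integrate $T_\varepsilon$ against test functions $\chi_\delta(p_2)\ge0$ supported in $\delta<|p_2|<2\delta$ and normalized by $\int\chi_\delta|p_2|^{2\varepsilon-2}=1$. To pass to the limit $\delta\to0$, continue (18) to $\operatorname{Re}h_0=1$ and to imaginary values $i\eta_1,i\eta_2$ of the two real coordinates of $h_1$. There
$$
\operatorname{Re}\varrho=1+\frac{\eta_1^2+\eta_2^2}{|h_0|^2},
$$
and the exponential in (18) has modulus at most $e^{2|p_2|\operatorname{Re}\varrho}$. The Fourier transforms are thus polynomially bounded, uniformly in $\delta$, and converge pointwise.

The resulting distributions in $(p_0,p_1)$ therefore converge to the one with Laplace transform $\Gamma(1-\varepsilon)\Gamma(\varepsilon)^{-1}h_0^{-\varepsilon}D_2^{-1}$. On $0<2|p_1|<p_0$ this is the smooth function
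$$
\frac{\Gamma(1-\varepsilon)}{\Gamma(\varepsilon)^2}\int_{2|p_1|}^{p_0}\frac{(p_0-u)^{\varepsilon-1}}{\sqrt{u^2-4|p_1|^2}}\,du ,
$$
where the finite part is taken at $u=p_0$. For $p_0=1$ and $p_1\to0$ the integral equals $\log(1/|p_1|)+O(1)$. So the function is positive for small $p_1\neq0$.

Near such a point, $p$ is generic for all small $p_2\ne0$. Indeed, its zeros in $\omega$ are nonzero and finite, and they are close to $0$, to $\infty$ and to the two zeros of $p_1\omega^2+p_0\omega+\bar p_1$.

Thus $T_\varepsilon$ is positive at some generic $p$. By (17), $R_{2+\varepsilon}$ is negative there. This completes the proof of (4).

## 6. The half-line

Let $P$ be positive definite on $\mathbb R$, with $G>0$ and with simple zeros of $\det P$. The form $J$ vanishes on the spectral subspace of $\Omega$ for the upper half-plane. By Section 3.2 we may take a base point with $S_0=0$ such that $\mathsf a=-iA$ has its spectrum in the right half-plane.

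In particular, $P=U^\dagger GU$. The measure $R_r$ is a multiple of the image of Lebesgue measure under the polynomial map $V\mapsto\Pi(V^*V)$, $V\in\mathbb C^{r\times n}$. We have just seen that the image of this map has interior points, so $R_r$ is absolutely continuous. The same holds for $s>r$ by (8). For integers $s<r$ the measure is carried by $\det P\equiv0$, and for $s=r-\frac12$ by $\Sigma$. This finishes part (b) of the Theorem.

Now put $L(Z)=\mathsf aZ+Z\mathsf a^*$. Its inverse is
$$
L^{-1}V=\int_0^\infty e^{-t\mathsf a}\,V\,e^{-t\mathsf a^*}dt .
$$
The matrix $Y=L^{-1}W$ is positive definite because the columns of the $A^ke$ span $\mathbb C^N$.

If $S(X)>0$, then $\mathsf a^*X+X\mathsf a>0$, so $X>0$. The domain $S(X)>0$ is therefore parametrized by $X^{-1}=Y+L^{-1}V$ with $V>0$, and then $S(X)=XVX$. For $\operatorname{Re}\varepsilon>N-1$ we obtain
$$
\begin{aligned}
\det L\int\rho^{(N)}_\varepsilon(S(X))\,dX&=\int\rho^{(N)}_\varepsilon(V)\det(Y+L^{-1}V)^{-2\varepsilon}\,dV\\
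&=\int\rho^{(N)}_{2\varepsilon}(\Xi)\,e^{-\operatorname{tr}\Xi Y}\det(L^{*-1}\Xi)^{-\varepsilon}\,d\Xi .
\end{aligned} \tag{19}
$$
The second line follows by writing the determinant as a Laplace transform and integrating over $V$. Here $\det L>0$.

In an eigenbasis of $\mathsf a$, the map $L^{*-1}$ is entrywise multiplication by a positive definite Cauchy matrix. Oppenheim's inequality gives $\det(L^{*-1}\Xi)\ge c\prod_j\Xi_{jj}$. The diagonal entries of a Wishart matrix with scalar scale and shape $2\operatorname{Re}\varepsilon$ are independent gamma variables of that shape. So the last integral in (19) converges and is holomorphic for $2\operatorname{Re}\varepsilon>N-1$, locally uniformly in $P$.

For real $\varepsilon>(N-1)/2$ its integrand is positive. By (11) and analytic continuation, $R_s>0$ on an open set of full measure in the cone. Since $R_s$ is a function by (8), it is a positive measure. The endpoint follows because $\mathcal W_{r,g}$ is closed. This proves (3).

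## 7. $\alpha$-permanents

For an $M\times M$ matrix $K$ put
$$
\operatorname{per}_sK=\sum_{\sigma\in S_M}s^{\#\text{cycles}(\sigma)}\prod_iK_{i\sigma(i)} .
$$
For $s>0$, this is nonnegative on all positive semidefinite Hermitian matrices of all sizes only when $s$ is an integer [10]. The Theorem gives half-integers for complex kernels of integrable form.

**Corollary.** *Let $K\ge0$ satisfy*
$$
(x_i-x_j)K_{ij}=a_ib_j^*-b_ia_j^*, \tag{20}
$$
*with distinct real $x_i$ and row vectors $a_i,b_i\in\mathbb C^r$. Let $s\in\{r-\frac12,r,r+\frac12,\dots\}$. Then $\det(I+\operatorname{diag}(t)K)^{-s}$ is the Laplace transform of a nonnegative random vector, and $\operatorname{per}_sK\ge0$, for every $M$.*

Adding a small multiple of $I$, we may assume $K>0$. Then $H_0=K^{-1}$ satisfies a relation of the form (20), with new $a$ and $b$. Its off-diagonal entries are determined by $a$ and $b$, subject only to $\operatorname{Im}a_ib_i^*=0$. After another small perturbation we may therefore assume that no $b_i$ vanishes.

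Let $E$ be a surjection whose kernel is the column space of $b$, and put $F=E\operatorname{diag}(x)$. Then $EHF^*=FHE^*$ holds for $H=H_0$ and for every diagonal $H$. Both $E$ and all the matrices $F-zE$ are surjective. By Kronecker's normal form [17, Ch. XII], a change of bases turns $E,F$ into the matrices of Section 2.2, with at most $r$ components.

The Theorem and reduction (i) now show that $\det(H_0+\operatorname{diag}(t))^{-s}$ is completely monotone in $t$. The expected product of the coordinates of the resulting random vector is $\operatorname{per}_sK$ [8]. Both conclusions pass to the limit as the perturbations vanish.

An example of (20) is the kernel $K(x,y)=\int_\Theta e^{ik(x-y)}dk$, where $\Theta$ is any union of $r$ bounded intervals.

## 8. Summary

For blocks of size $r\ge2$ and at least three block rows, the singular Wishart distributions on Hermitian matrix polynomials have exactly the shapes $0,1,\dots,r-1$ and $r-\frac12$. This list does not depend on the degree. At the last of these shapes, the Jacobian in (14) cancels against the Plücker coordinates, which forces $\det P$ to be a square. All larger half-integers are admissible, and the known half-line $s\ge r+N-1$ is extended to $s\ge r+(N-1)/2$.

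We have not determined the continuous part of $\mathcal W_{r,g}$. In particular, we do not know whether it contains every $s>r$ when $r\ge2$. By (8), this is a question about the sign of the analytic continuation of (19) for $0<\varepsilon<(N-1)/2$.

## Appendix. The Fourier estimate

We prove (8) by integrating one row at a time, in the manner of Hua [16]. Write $\eta$ also for the Hankel matrix $H(\eta)$, and $|\eta|$ for its operator norm. Comparison of singular values gives $|D(h+i\eta)|^2\ge c\det(I+\eta^2)$. It therefore suffices to integrate $\det(I+\eta^2)^{-s}$.

Number the rows $m=1,\dots,n$ block by block. The Hankel condition reads $\eta_{m,l}=\eta_{m-r,l+r}$. Given the leading submatrix $\eta'$ of size $m-1$, the free entries of row $m$, as far as they exist, are:

- the real entry $\eta_{m,m}$;
- the complex entries $\eta_{m,m-1},\dots,\eta_{m,m-r+1}$;
- the real entry $\eta_{m,m-r}$.

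The entries further to the left are determined by $\eta'$.

For $1\le b\le m$, let $\Delta_{m,b}=\det(I+\xi^*\xi)$, where $\xi$ is the leading $m\times b$ submatrix of $\eta$. Put $\Delta_{m,b}=1$ for $b\le0$. These numbers increase with $b$.

Let $x$ be row $m$ to the left of the diagonal. Take the Cholesky factorization $I+\eta'^2=\mathsf L\mathsf L^*$ and put $\tilde x=x\mathsf L^{*-1}$. Then
$$
\tilde x_b=\beta_b^{-1/2}\big(x_b-\text{a linear form in }x_1,\dots,x_{b-1}\big),\qquad\beta_b=\frac{\Delta_{m-1,b}}{\Delta_{m-1,b-1}} .
$$
With $\lambda_b=1+\sum_{l\le b}|\tilde x_l|^2$ we have
$$
\Delta_{m,b}=\Delta_{m-1,b}\,\lambda_b\quad(b<m),\qquad
\Delta_{m,m}=\Delta_{m-1,m-1}\big(\lambda_{m-1}^2+(\eta_{m,m}-d)^2\big),
$$
where $d$ is real and independent of $\eta_{m,m}$. The first identity is a rank-one update. The second is the Schur complement formula for the leading $m\times m$ block of $I+i\eta$.

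Choose $\theta\in\{0,\frac12\}$, suppose that $\sigma=s-r+1-\theta>\frac12$, and define
$$
w_m=\Delta_{m,m}^{-\sigma}\,\Delta_{m,m-r}^{-\theta}\prod_{k=1}^{r-1}\Delta_{m,m-k}^{-1}.
$$
Then $\det(I+\eta^2)^{-s}\le w_n$ and $w_0=1$.

Integration of $w_m$ over $\eta_{m,m}$ produces the factor $C\lambda_{m-1}^{1-2\sigma}$. Next integrate the complex entries from right to left, using
$$
\int\lambda_b^{-2\sigma}\,d^2x_b=C\beta_b\,\lambda_{b-1}^{1-2\sigma}.
$$
The factors $\beta_b$ telescope, and we are left with
$$
C\,\Delta_{m-1,m-1}^{-\sigma}\,\Delta_{m-1,m-r}^{-\theta}\,\lambda_{m-r}^{1-2\sigma-\theta}\prod_{k=2}^{r}\Delta_{m-1,m-k}^{-1}. \tag{A.1}
$$
For $m\le r$ this equals $Cw_{m-1}$. In each of the other $N$ rows, the real entry $x_{m-r}$ remains.

If $s>r$, take $\theta=\frac12$. The integral of $\lambda_{m-r}^{1/2-2\sigma}$ over $x_{m-r}$ is at most $C\beta_{m-r}^{1/2}$, which turns (A.1) into $Cw_{m-1}$. This gives the first bound in (8).

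If $s>r-\frac12$, take $\theta=0$. Then (A.1) is at most $Cw_{m-1}$, and integration over $|x_{m-r}|\le T$ costs a factor $2T$. Hence
$$
\int_{|\eta|\le T}\det(I+\eta^2)^{-s}\,d\eta\le CT^N .
$$
Apply this with $s=r-\frac12+\frac1{4n}$, and use $\det(I+\eta^2)\le(1+T^2)^n$. This gives the second bound in (8).
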